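# One-dimensional spiral waves in excitable reaction-diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reflection of pulses in excitable fibres is attributed to an unstable time-periodic solution, the *one-dimensional spiral*, whose core sends out pulses alternately to the left and to the right. This explanation was proposed by Ermentrout and Rinzel in 1996, but the existence of such a solution in an excitable continuum has rested on numerical evidence. We construct one-dimensional spirals in homogeneous two-component systems with equal diffusion coefficients whose kinetics is strongly attracted to a circle carrying a rest state and a threshold state. They exist whenever the angular velocity has positive integral over every half circle. In the singular limit this condition is also necessary. We prove that the spirals converge exponentially to outgoing wave trains and have exactly one unstable Floquet exponent, which is real and simple. For the resonantly forced Ginzburg–Landau equation the existence threshold is explicit, and the period of the singular spiral diverges there.

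## 1 Introduction

Nerve and heart tissue carry signals in the form of travelling pulses. A pulse that meets an obstacle is usually transmitted or blocked, but it can also be *reflected*, a process that has been linked to cardiac arrhythmias [1]. Ermentrout and Rinzel [9] found long sequences of reflections in simulations of a Morris–Lecar cable. Guided by a two-cell caricature, they proposed that these sequences shadow an unstable periodic solution which emits pulses in antiphase on its two sides. They also argued that the phenomenon is favoured by *type I* excitability, in which the threshold is a saddle.

This solution is known as the one-dimensional spiral. Cytrynbaum and Lewis [6] observed it in a homogeneous cable and found that its period grows as its existence threshold is approached. Dodson and Lewis [7] computed it by continuation and located a single real unstable Floquet exponent. These studies are numerical.

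From a mathematical point of view, the spiral is a *source* in the classification of Sandstede and Scheel [17]. Sources are known in oscillatory systems with a gauge symmetry, where the problem reduces to an ordinary differential equation. Examples are the one-dimensional spirals of Kopell and Howard [14] and the holes of Bekki and Nozaki [4]. Nondegenerate sources survive small perturbations [17], but perturbing these examples only yields waves whose phase rotates almost uniformly. To our knowledge, neither the existence of a spiral emitting excitation pulses nor its instability index has been established rigorously.

We settle both questions for the systems
$$A_t=A_{xx}+\frac{2}{\varepsilon^2}(1-|A|^2)A+g(A),\qquad x\in\mathbb R,\quad A\in\mathbb C\cong\mathbb R^2,\tag{1.1}$$
where $0<\varepsilon\ll1$ and $g:\mathbb R^2\to\mathbb R^2$ is smooth. The kinetics has an attracting invariant circle near $|A|=1$. To leading order, the angular velocity on this circle is
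$$F(\theta)=\operatorname{Im}\big(e^{-i\theta}g(e^{i\theta})\big).$$
Throughout, we assume type I excitability:

**(E)** $F$ has exactly two zeros modulo $2\pi$, both simple, and its mean $\bar F$ is positive.

One zero is the rest state and the other is the threshold state. A pulse is one turn around the circle, as in the ring model of [8]. The standard example is $g(A)=i\nu A+1$ with $0<\nu<1$, a forced Ginzburg–Landau equation of the kind used for excitable waves in lasers [5]. The existence of spirals turns out to be governed by the *half-circle condition*:

**(H)** $\displaystyle\int_{\theta-\pi}^{\theta}F>0$ for every $\theta$.

The spiral has a core of width $\varepsilon$, in which $A$ crosses the disc along a diameter. Outside the core, its phase obeys a scalar equation on the slow scale. In Section 2 we study the two scales separately and show that a singular spiral exists if and only if (H) holds. In Section 3 we prove that it persists for small $\varepsilon$ (Theorem 3.1) and determine its unstable spectrum (Theorem 3.2). The forced Ginzburg–Landau equation is treated in Section 4, and the scope of the results is discussed in Section 5.

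## 2 The singular limit

Constants $C$ are independent of $\varepsilon$. We use standard parabolic estimates, the strong maximum principle and the parabolic Harnack inequality [2] without further reference. For a period $P>0$ we write $\mathbb T=\mathbb R/P\mathbb Z$, $\omega=2\pi/P$ and
$$(Rw)(x,t)=w(-x,t+P/2).$$
We call $w$ *even* if $Rw=w$ and *odd* if $Rw=-w$. Emission in antiphase means $RA=A$.

### 2.1 Fast dynamics

In the variables $\zeta=x/\varepsilon$ and $\tau=t/\varepsilon^2$, the limit $\varepsilon\to0$ gives the layer problem $A_\tau=A_{\zeta\zeta}+2(1-|A|^2)A$. It has the circle of kinks $e^{i\psi}\tanh\zeta$. Put
$$a=\tanh(x/\varepsilon),\qquad S=\operatorname{sech}(x/\varepsilon),\qquad D=a-\varepsilon\partial_x .$$
The linearisation at $\tanh\zeta$ acts on real and imaginary parts as
$$\mathbb L=\operatorname{diag}\big(\partial_\zeta^2+6S^2-4,\ \partial_\zeta^2+2S^2\big).\tag{2.1}$$
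Both entries are classical Pöschl–Teller operators. The first has spectrum $\{0,-3\}\cup(-\infty,-4]$ and kernel spanned by $S^2$. The second has spectrum $\{1\}\cup(-\infty,0]$ and ground state $S$. The operator $D$ is the Darboux transformation of the second entry: $(\partial_x^2+2\varepsilon^{-2}S^2)D=D\partial_x^2$.

Let $L^2_\eta=\{y:e^{\eta|x|}y\in L^2(\mathbb R)\}$. For $\eta>0$ we use a space of decaying functions and a space of growing functions,
$$\mathcal Y=H^1(\mathbb T;L^2_\eta),\qquad \mathcal Y_-=L^2(\mathbb T;L^2_{-\eta}).$$
Let $\mathcal X$ consist of those $w$ with $w,w_x,w_{xx},w_t\in\mathcal Y$, and define $\mathcal X_-$ likewise. For functions $j,r$ of $(x,t)$ and $\beta,s$ of $t$, set
$$\begin{aligned}\|(j,\beta)\|&=\|j\|+\|\varepsilon j_x\|+\sqrt\varepsilon\,\big(\|\beta\|+\|\varepsilon^2\beta'\|\big),\\ \|(r,s)\|&=\|r\|+\|\varepsilon r_x\|+\|\varepsilon^2r_{xx}\|+\|\varepsilon^2r_t\|+\sqrt\varepsilon\,\|s\|.\end{aligned}\tag{2.2}$$
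The norms on the right are either those of $\mathcal Y$ and $H^1(\mathbb T)$, or those of $\mathcal Y_-$ and $L^2(\mathbb T)$. We always impose
$$\int_{-1}^1rS^2\,dx=0\quad\text{for all }t.\tag{2.3}$$

**Lemma 2.1.** *Fix $P$ and $\eta$. Let $\varepsilon$ be small, $|\operatorname{Im}\lambda|\le\omega/2$ and $-1\le\operatorname{Re}\lambda\le\frac34\varepsilon^{-2}$. Then*
$$\begin{aligned}\mathcal J_\lambda(j,\beta)&=Dj+\big(\varepsilon^2(\beta'+\lambda\beta)-\beta\big)S,\\ \mathcal K_\lambda(r,s)&=\varepsilon^2(r_t+\lambda r-r_{xx})+(4-6S^2)r-sS^2\end{aligned}$$
*are isomorphisms onto $\mathcal Y$, respectively $\mathcal Y_-$, with bounds uniform in $\varepsilon$ and $\lambda$.*

*Proof.* We have $S\,Dj=-\varepsilon(Sj)_x$. Hence $Dj+mS=y$ has the unique solution
$$m=\frac1{2\varepsilon}\int_{\mathbb R} yS\,dx,\qquad j(x)=\frac1\varepsilon\int_x^{\pm\infty}\frac{S(x')}{S(x)}(y-mS)(x')\,dx'\quad(\pm x\ge0).$$
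The kernel is bounded by $2\varepsilon^{-1}e^{-|x-x'|/\varepsilon}$, so $\sqrt\varepsilon\|m\|+\|j\|+\|\varepsilon j_x\|\le C\|y\|$. It remains to solve $\varepsilon^2(\beta'+\lambda\beta)-\beta=m$. Its Fourier symbol has real part at most $-1/4$, which gives the claim for $\mathcal J_\lambda$.

For $\mathcal K_\lambda$, first omit the weight and replace (2.3) by orthogonality to $S^2$ in $L^2(\mathbb R)$. Projection onto $S^2$ determines $s$. On the orthogonal complement, the self-adjoint operator $-\varepsilon^2\partial_x^2+4-6S^2$ is at least $3$. The estimate then follows mode by mode in $t$. Restoring the weight and the constraint perturbs the problem by $\mathcal O(\varepsilon)$ in the norm (2.2). ∎

### 2.2 Slow dynamics

Write $A\approx e^{i\psi}\operatorname{sgn}x$ outside the core. The slow problem is
$$\psi_t=\psi_{xx}+f(x,\psi),\qquad f(x,\psi)=\begin{cases}F(\psi),&x>0,\\F(\psi+\pi),&x<0,\end{cases}\tag{2.4}$$
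with $\psi$ and $\psi_x$ continuous at $x=0$. This matching condition is justified in Section 3. Equation (2.4) is invariant under $\psi(x,t)\mapsto\psi(-x,t)+\pi$.

After a rotation, the rest state is $\theta=0$, so that $F(0)=0$ and $F'(0)<0$. Let $G(\theta)=\int_0^\theta F$. By (E) there is $\theta_1\in(0,2\pi)$ such that
$$G<0\text{ on }(-\infty,0)\cup(0,\theta_1),\qquad G(\theta_1)=0,\qquad F>0\text{ on }[\theta_1,2\pi).$$

**Lemma 2.2 (Stationary states).**

*(a) Under (H), equation (2.4) has no stationary solution on $\mathbb R$ with bounded derivative. For large $L$, it has none on $[-L,L]$ with Neumann conditions.*

*(b) If (H) fails, it has a stationary supersolution with oscillation at most $\pi$.*

*Proof.* For $x\ge0$ put $\theta_+(x)=\psi(x)$ and $\theta_-(x)=\psi(-x)+\pi$. Both solve $\theta''+F(\theta)=0$, with constant energies $E_\pm=\frac12\theta_\pm'^2+G(\theta_\pm)$. Matching requires $\theta_+'(0)+\theta_-'(0)=0$. If this sum is nonpositive, $\psi$ is a supersolution.

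(a) A solution that starts in $[0,2\pi)$ with nonpositive slope and positive energy *escapes*: its slope is negative from then on and tends to $-\infty$. Escape is incompatible with either set of boundary conditions.

By symmetry we may assume $\theta_+'(0)\le0$ and $\theta_+(0)\in[0,2\pi)$. Then $E_+\le0$, so $\theta_+(0)\in[0,\theta_1]$. Condition (H) gives $G(\pi)>0$, hence $\theta_1<\pi$. If $\delta_0>0$ is the minimum of the integrals in (H), then
$$G(\pi)\le E_-=E_++\int_{\theta_+(0)}^{\theta_+(0)+\pi}F\le G(2\pi)-\delta_0 .$$
Thus $\theta_-$ has bounded initial slope and, while increasing, stays in a fixed compact subset of $(\theta_1,2\pi)$. It turns within a distance that depends only on $F$, and then escapes.

(b) If $\theta_1\ge\pi$, take $\theta_+\equiv0$ and let $\theta_-$ decrease from $\pi$ to $0$ with energy zero.

If $\theta_1<\pi$, choose $\theta_*\in[0,2\pi)$ with $G(\theta_*)\le G(\theta_*-\pi)$. On $(\theta_1,2\pi]$ the function $G$ exceeds all its earlier values, so $\theta_*\le\theta_1$. Let $\theta_+$ decrease from $\theta_*$ to $0$, and let $\theta_-$ increase from $\theta_*+\pi$ to $2\pi$. The sum of the initial slopes is $\sqrt{-2G(\theta_*-\pi)}-\sqrt{-2G(\theta_*)}\le0$. ∎

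A *wave train* of $\theta_t=\theta_{xx}+F(\theta)$ is a solution $\theta=\Theta(t-x/c)$ with $c>0$, $\Theta'>0$ and $\Theta(\cdot+P)=\Theta+2\pi$. Writing $\Theta'=cp(\Theta)$, we obtain a positive $2\pi$-periodic solution of
$$pp'=cp-F.\tag{2.5}$$
Let $\langle\cdot\rangle$ denote the mean over $\theta$. The wavenumber is $k=1/\langle1/p\rangle$ and the frequency is $\omega=ck$.

**Lemma 2.3 (Wave trains).**

*(a) For each $c>0$ there is at most one such solution $p=p_c$, and it continues smoothly in $c$. It exists for small $c$, and $\min p_c\to\infty$ as $c\to0$.*

*(b) We have $dk/dc<0$, and the group velocity $c_g=d\omega/dk$ is positive. There is a smooth $2\pi$-periodic function $\kappa$ such that, along the wave train,*
$$\Big(\partial_t-\partial_x^2-\frac{2\theta_{tx}}{\theta_t}\partial_x\Big)\big(x+\kappa(\theta)\big)=c_g .\tag{2.6}$$

*Proof.* (a) Distinct positive solutions of (2.5) are ordered, while periodic ones satisfy $c\langle p\rangle=\bar F$. This gives uniqueness. The Floquet multiplier is $\exp(2\pi c\langle1/p\rangle)\ne1$, which gives continuation. Finally, $\hat p=cp$ solves $\hat p'=c^2(1-F/\hat p)$. Averaging yields a periodic solution $\hat p=\bar F+\mathcal O(c^2)$.

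(b) The function $d=-p\,\partial_cp$ is the periodic solution of $d'=cd/p-p$, namely
$$d(\theta)=\int_\theta^\infty p(\vartheta)\exp\Big(-\int_\theta^\vartheta \frac cp\Big)\,d\vartheta>0 .$$
With $\mu=\langle1/p\rangle/\langle d/p^3\rangle$ we find $dk/dc=-k/\mu$ and $c_g=c-\mu$. Averaging $d'/d$ gives $\langle p/d\rangle=c\langle1/p\rangle$. By the Cauchy–Schwarz inequality,
$$\langle1/p\rangle^2\le\langle d/p^3\rangle\langle p/d\rangle=c\,\langle d/p^3\rangle\langle1/p\rangle ,$$
that is, $\mu\le c$. Equality would force $d=p^2/c$ and $d'=0$. Then $p$ and $F$ would be constant, contrary to (E).

Define $\kappa$ by $p\kappa'=1-\mu d/p^2$. It is periodic by the choice of $\mu$. The function $\ell=x+\kappa(\theta)$ satisfies $p^2\ell_x=\mu d$. The left-hand side of (2.6) is therefore
$$\ell_t-p^{-2}(p^2\ell_x)_x=c(1-\mu d/p^2)+\mu d'/p=c-\mu.\qquad∎$$

### 2.3 Singular profiles

We look for solutions of (2.4) on $\mathbb R^2$ such that, for some $P>0$,
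$$R\psi=\psi+\pi,\qquad\psi_t\ge0,\qquad\sup|\psi_x|<\infty.\tag{2.7}$$
Such a solution gains $2\pi$ in each period. We call it a *singular spiral* if, in addition, $\psi(\cdot,0)$ is bounded above. This last requirement excludes incoming waves.

For any solution satisfying (2.7), the functions $\psi_t$, $\psi_x$, $\psi_{xx}$ and all their time derivatives are bounded. Moreover, $\psi_t$ is a nonnegative periodic solution of the linearised equation, with time average $\omega$ at every $x$. The Harnack inequality gives $C^{-1}\le\psi_t\le C$. We can thus factorise the linearisation as
$$\mathcal L:=\partial_t-\partial_x^2-f_\psi(x,\psi),\qquad\mathcal L(\psi_tz)=\psi_t\,\mathcal Az,\qquad\mathcal A:=\partial_t-\partial_x^2-\frac{2\psi_{tx}}{\psi_t}\partial_x .$$
The period map $\Pi$ of $\mathcal Az=0$ is a Markov operator.

We use Harris' theorem in the form proved in [11]. Suppose that $\Pi\mathcal V\le\varrho\mathcal V+K$ for some function $\mathcal V\ge0$ and some $\varrho<1$. Suppose also that, on each sublevel set of $\mathcal V$, the transition probabilities dominate a common nonzero measure. Then $\Pi^n$ converges geometrically to a projection onto the constants, in the operator norm induced by $\sup|z|/(1+\mathcal V)$.

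**Lemma 2.4 (Far field).** *Let $\psi$ satisfy (2.4) and (2.7). Then $\psi_x/\psi_t$ converges to a nonzero constant as $x\to\infty$, uniformly in $t$. If this constant is $-1/c<0$, there is $\eta_0\in(0,\frac12)$ such that the following hold for $0<\eta\le\eta_0$.*

*(a) On functions of order $e^{\eta|x|}$, the map $\Pi$ has the algebraically simple eigenvalue $1$. The rest of its spectrum lies in a disc of radius less than $1$.*

*(b) If $z$ is $P$-periodic, with $z=\mathcal O(e^{\eta x})$ and $\mathcal Az=\mathcal O(e^{-\eta x})$ for $x\ge1$, then $z=z_\infty+\mathcal O(e^{-\eta x})$ for a constant $z_\infty$. The last bound depends linearly on the first two.*

*(c) There is a wave train $\Theta_0$ with $\psi-\Theta_0(t-x/c)=\mathcal O(e^{-\eta_0x})$ for $x\ge1$, together with all derivatives.*

*Proof.* The bounded periodic function $\sigma=\psi_x/\psi_t$ solves $\mathcal A\sigma=0$ for $x>0$. By the maximum principle, $x\mapsto\max_t\sigma(x,t)$ is quasiconvex, so it has a limit $\sigma_\infty$. Consider any limit of spatial translates of $\psi$ modulo $2\pi$, as the shift tends to $\infty$. Its ratio $\sigma$ attains its supremum and hence equals $\sigma_\infty$ identically. This proves convergence. If $\sigma_\infty=0$, the limit would be a rotating solution of $\theta_t=F(\theta)$, which (E) excludes.

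Let $\sigma_\infty=-1/c<0$. By Lemma 2.3(a), all these limits are translates of one wave train. By (2.6), the function $\ell=x+\kappa(\psi)$ satisfies $\mathcal A\ell\ge c_g/2$ for $x\ge x_0$, with $x_0$ large. Extend $\ell$ to a smooth even function. If $\eta_0$ is small and $\eta\le2\eta_0$, then
$$\mathcal Ae^{\eta\ell}=(\eta\mathcal A\ell-\eta^2\ell_x^2)e^{\eta\ell}\ge\tfrac14\eta c_g\,e^{\eta\ell}\qquad\text{for }|x|\ge x_0.\tag{2.8}$$

(a) By (2.8), $e^{-\eta c_gt/4}e^{\eta\ell}+Ct$ is a supersolution for $t\ge0$. This gives the first hypothesis of Harris' theorem, with $\mathcal V=e^{\eta\ell(\cdot,0)}$. The second follows from the Harnack inequality.

(b) Let $x_1\ge x_0$, and let $m$ and $M$ be the minimum and maximum of $z(x_1,\cdot)$. On $x\ge x_1$, compare $z$ with the periodic barrier
$$M+Ce^{-\eta x_1}\big(\ell-x_1+\|\kappa\|_\infty\big)+be^{2\eta\ell},$$
and let $b\downarrow0$. Together with the corresponding lower barrier, this gives
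$$m-Ce^{-\eta x_1}\le z\le M+Ce^{-\eta x_1}\qquad\text{on }[x_1,x_1+3]\times\mathbb T .$$
Apply the Harnack inequality to the distances of $z$ from these two bounds. Periodicity removes the time lag. Adding the two inequalities, we obtain
$$\operatorname{osc}_{[x_1+1,x_1+2]\times\mathbb T}z\le\varrho_1(M-m)+Ce^{-\eta x_1},$$
where $\varrho_1<1$ depends only on $\mathcal A$. Choose $\eta_0$ with $e^{-\eta_0}>\varrho_1$ and iterate. The oscillation on consecutive unit intervals is $\mathcal O(e^{-\eta x})$, and (b) follows by summation.

(c) Part (b), applied to $\sigma$, shows that $\partial_x[\psi(x,t+x/c)]=\mathcal O(e^{-\eta_0x})$. Integrate in $x$, and use parabolic estimates for the derivatives. ∎

**Proposition 2.5.** *A singular spiral exists if and only if (H) holds.*

*Proof.* If (H) fails, add a multiple of $2\pi$ to the supersolution of Lemma 2.2(b) so that it lies above $\psi(\cdot,0)$. It then bounds $\psi$ for all $t\ge0$, contrary to (2.7). Now assume (H).

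*Step 1: a bounded interval.* We use an order argument of the kind developed for rotating waves in [16]. For large $L$, solve (2.4) on $[-L,L]$ with Neumann conditions and zero initial data. The spatial mean of $\psi$ moves with speed at most $\|F\|_\infty$. The deviation from the mean stays in a compact subset of $C^1$.

The strict Lyapunov functional
$$\int_{-L}^L\Big(\tfrac12\psi_x^2-G(\psi+\pi\mathbf 1_{x<0})\Big)dx$$
equals $-2L\bar F$ times the mean, up to a bounded term. If it stayed bounded below, the orbit would accumulate on a stationary solution. Hence $\psi\to+\infty$ by Lemma 2.2(a).

Let $P_L/2$ be the infimum of those $T>0$ for which
$$\psi(x,t+T)\ge\psi(-x,t)+\pi\quad\text{for all }x$$
at some time $t$, and therefore at all later times. It is positive by the bound on the speed of the mean. Let $\psi_L$ be a limit of $\psi(\cdot,\cdot+t_n)$ modulo $2\pi$, with $t_n\to\infty$. It satisfies the same inequality with $T=P_L/2$. Unless equality holds identically, the inequality becomes strict on $[-L,L]$. It would then hold for $\psi$ with a smaller $T$. Thus $R\psi_L=\psi_L+\pi$, with period $P_L$.

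Let $T_*\ge0$ be least such that $\psi_L(\cdot,\cdot+T)\ge\psi_L$ for all $T\ge T_*$. If $T_*>0$, the two functions touch for $T=T_*$ and so coincide. This is impossible, since $\psi_L$ is unbounded. Hence $\partial_t\psi_L\ge0$.

*Step 2: a gradient bound.* The function $z=\psi_L(x,t+P_L/2)-\psi_L(x,t)$ satisfies $0\le z\le2\pi$ and $|z_t-z_{xx}|\le2\|F\|_\infty$. Since $z_x(0,t)=-2\partial_x\psi_L(0,t)$, we get $|\partial_x\psi_L(0,t)|\le C_0$, uniformly in $L$.

Choose $c_0$ such that $\min p_c>C_0$ for all $c\le c_0$. Let $n=\pm\partial_x\psi_L$. Using (2.5), we find that $z=n-p_c(\psi_L)$ solves
$$z_t-z_{xx}=\big(F'+(n+p_c)p_c''\big)z\qquad\text{for }0<x<L .$$
For very small $c$ we have $z<0$ everywhere. For all $c\le c_0$ we have $z<0$ at $x=0$ and $x=L$. The strong maximum principle excludes a first interior zero as $c$ increases to $c_0$. By symmetry, $|\partial_x\psi_L|\le\max p_{c_0}$ on all of $[-L,L]$.

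*Step 3: the limit $L\to\infty$.* Integrating (2.4) over $[-1,1]\times[0,P_L]$ gives $4\pi\le CP_L$. Normalise $\psi_L(0,0)=0$. Suppose that $P_L\to\infty$ along a sequence. The limit solution is then nondecreasing in $t$ and gains at most $2\pi$ on $t\ge0$. It converges to a stationary solution with bounded derivative, contrary to Lemma 2.2(a). Hence a subsequence converges to a solution $\psi$ satisfying (2.7).

*Step 4: the waves are outgoing.* Suppose that $\partial_x\psi_L(x_1,\cdot)>0$ for some $x_1\in(0,L)$. Then a large multiple of $2\pi$ bounds $\psi_L$ on $[x_1,L]$ for all $t\ge0$, which is false. Hence $\min_t\psi_x(x_1,t)\le0$ for all $x_1>0$. The constant in Lemma 2.4 is therefore negative, and $\psi(\cdot,0)$ is bounded above. ∎

### 2.4 Transversality

Fix a singular spiral $\psi_0$, with period $P$ and wave train $\Theta_0(t-x/c)$. From now on, $\mathcal L$ refers to $\psi_0$ and $\eta=\eta_0/2$. Let $\chi$ be a smooth cut-off with $\chi=0$ for $x\le1$ and $\chi=1$ for $x\ge2$. For a function $U$ of one variable, put
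$$[U]_\pm=(1\pm R)\big(\chi(x)\,U(t-x/c)\big).\tag{2.9}$$
Splitting a function into such a term and a decaying remainder is a far-field/core decomposition, as in [7, 15].

**Lemma 2.6.**

*(a) There is $\delta\in(0,1)$ such that $\mathcal L+\lambda:\mathcal X_-\to\mathcal Y_-$ is invertible for $\operatorname{Re}\lambda\ge-\delta$, $|\operatorname{Im}\lambda|\le\omega/2$, $\lambda\ne0$. The map $(\phi,m)\mapsto\mathcal L\phi+m\,\partial_t\psi_0$ is an isomorphism from $\{\phi\in\mathcal X_-:\int_{\mathbb T}\phi(0,t)\,dt=0\}\times\mathbb C$ onto $\mathcal Y_-$.*

*(b) For $U\in H^5(\mathbb T)$ and even $y\in\mathcal Y$, the equation*
$$\mathcal L\big([\phi]_++w\big)+\alpha_1\partial_t\psi_0-\gamma_1f(x,\psi_0)=[U]_++y\tag{2.10}$$
*has a unique solution with $\phi\in H^7(\mathbb T)$ of mean zero, $w\in\mathcal X$ even, and $\alpha_1,\gamma_1\in\mathbb R$. The solution operator is bounded.*

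*Proof.* We first work with supremum norms, using the weights $e^{\pm\eta'|x|}$ for $\eta'\in\{\eta/2,2\eta\}$.

In this setting, (a) follows from Lemma 2.4(a) and Duhamel's formula. Denote by $\mathfrak m(y)$ the value of $m$ for the right-hand side $y$. Then $\mathcal L\phi=y$ is solvable if and only if $\mathfrak m(y)=0$. Clearly $\mathfrak m(\partial_t\psi_0)=1$. We also have
$$\mathcal L(x\,\partial_x\psi_0)=-2\partial_x^2\psi_0=2f(x,\psi_0)-2\partial_t\psi_0,$$
where the factor $x$ removes the contribution of the jump at $x=0$. Hence $\mathfrak m(f(x,\psi_0))=1$.

For (b), the far-field part of (2.10) is
$$\phi'-c^{-2}\phi''-F'(\Theta_0)\phi+\alpha_1\Theta_0'-\gamma_1F(\Theta_0)=U.\tag{2.11}$$
The operator acting on $\phi$ has the positive null function $\Theta_0'$. Zero is thus its principal eigenvalue and is algebraically simple. So (2.11) determines $(\phi,\alpha_1)$ for each $\gamma_1$.

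Let $(\phi^*,\alpha^*)$ be the solution for $U=0$ and $\gamma_1=1$. After rescaling, the wave train of wavenumber $k/\sqrt\gamma$ solves $\alpha\theta_t=\theta_{xx}+\gamma F(\theta)$ with period $P$ and speed $c$, where $\alpha=\gamma\,\omega(k/\sqrt\gamma)/\omega(k)$. Differentiating at $\gamma=1$ gives
$$\alpha^*=1-\frac{c_g}{2c}.\tag{2.12}$$
The function $y^*=\mathcal L[\phi^*]_++\alpha^*\partial_t\psi_0-f(x,\psi_0)$ is $\mathcal O(e^{-\eta_0|x|})$, and $\mathfrak m(y^*)=\alpha^*-1\ne0$.

Equation (2.10) now reduces to $\mathcal Lw=\tilde y-\gamma_1y^*$, with $\tilde y$ known, even and decaying. Exactly one $\gamma_1$ makes this solvable. The solution may be taken even, and it is unique up to a multiple of $\partial_t\psi_0$. By Lemma 2.4(b), exactly one choice of that multiple gives decay.

It remains to pass to the $L^2$-based spaces. Write $y=\sum_ny_n$, with $y_n$ supported in $n\le|x|<n+1$. In one space dimension, functions with $w,w_t,w_{xx}\in L^2$ are bounded. Hence $v_n=(\partial_t-\partial_x^2+1)^{-1}y_n$ satisfies
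$$|v_n|\le C\|y_n\|_{L^2}\,e^{-||x|-n|/2}.$$
Subtracting $v_n$ leaves a problem whose right-hand side is a bounded multiple of $v_n$. Apply the supremum estimates with both values of $\eta'$. The remaining part of the solution is then bounded by
$$C\|y_n\|_{L^2}\,e^{\pm\eta(|x|-n)}e^{-\eta||x|-n|/2},$$
with the upper sign in (a) and the lower sign in (b). The scalar unknowns obey this bound with $x=0$. Summing over $n$ by Young's inequality gives the weighted $L^2$ estimate. The estimates in $\mathcal X_-$ and $\mathcal X$ follow from those for $\partial_t-\partial_x^2+1$. Uniqueness follows from the same embedding into bounded functions. ∎

## 3 Persistence

### 3.1 Slow-fast coordinates

For $\varepsilon>0$, the frequency and the wavenumber change, and the core oscillates. We therefore introduce constants $\alpha,\gamma$ near $1$ and a $P$-periodic displacement $\xi$, with $\xi'=\varepsilon s$. If $\hat A$ denotes the solution in the original variables, we put
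$$A(x,t)=\hat A\big(\sqrt\gamma\,(x+\xi(t)),\ \gamma t/\alpha\big).$$
Then $\hat A$ solves (1.1) with parameter $\hat\varepsilon=\varepsilon\sqrt\gamma$ if and only if
$$\mathcal HA=\frac2{\varepsilon^2}(1-|A|^2)A+\gamma g(A),\qquad\mathcal H=\alpha(\partial_t-\varepsilon s\,\partial_x)-\partial_x^2.\tag{3.1}$$

We build the Darboux transformation into the unknown by writing
$$A=e^{i\psi}\big(a+\varepsilon^2r+i\varepsilon q\big),\qquad q=-\psi_x+\varepsilon\beta(t)S.\tag{3.2}$$
For $r=\beta=0$ this is $A=De^{i\psi}$. Put $h=\mathcal H\psi$ and $N=2ar+\varepsilon^2r^2+q^2$, so that $1-|A|^2=S^2-\varepsilon^2N$. We use the identities
$$e^{-i\psi}\mathcal H(e^{i\psi}w)=\mathcal Hw+ihw-2i\psi_xw_x+\psi_x^2w,\qquad\mathcal H\psi_x=h_x .$$
All negative powers of $\varepsilon$ cancel, and the imaginary and real parts of (3.1) become
$$\begin{aligned}Dh+(\varepsilon^2\alpha\beta'-\beta)S&=\gamma\operatorname{Im}\big(e^{-i\psi}g(A)\big)\\&\quad-\varepsilon\big[q(\psi_x^2+2N)+\varepsilon rh-2\varepsilon\psi_xr_x+\varepsilon\alpha s\beta aS\big],\\ \varepsilon^2\mathcal Hr+(4-6S^2)r-\alpha sS^2&=\gamma\operatorname{Re}\big(e^{-i\psi}g(A)\big)-3a\psi_x^2\\&\quad+\varepsilon\big[qh+2\psi_x\psi_{xx}+6a\beta S\psi_x-2\varepsilon a\beta^2S^2-\varepsilon r(\psi_x^2+2N+2ar)\big].\end{aligned}$$

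Define real functions of $(a,\psi)$ by $g_R+ig_I=e^{-i\psi}g(ae^{i\psi})$ and $\Gamma=g_I+\partial_a(ag_I)$. Since $1-|a|\le S^2$,
$$ag_I(a,\psi)-f(x,\psi)=\mathcal O(S^2),\tag{3.3}$$
together with all $\psi$-derivatives. Moreover, $D(ag_I)=g_I-S^2\Gamma-\varepsilon a\psi_x\partial_\psi g_I$. Substituting $h=\gamma ag_I+j$, we arrive at the exact system
$$\begin{aligned}\mathcal E_1&:=\mathcal H\psi-\gamma ag_I-j=0,\\ \mathcal E_2&:=Dj+(\varepsilon^2\alpha\beta'-\beta)S-\gamma S^2\Gamma-\varepsilon Q_2=0,\\ \mathcal E_3&:=\varepsilon^2\mathcal Hr+(4-6S^2)r-\alpha sS^2-\gamma g_R+3a\psi_x^2-\varepsilon Q_3=0.\end{aligned}\tag{3.4}$$
The terms $Q_2$ and $Q_3$ absorb the square brackets, the term $a\psi_x\partial_\psi g_I$, and the Taylor remainder of $g$ at $ae^{i\psi}$. We only need their structure:

**(Q)** $Q_2$ and $Q_3$ are affine in $(j,\ \psi_{xx},\ r,\ \varepsilon r_x,\ \beta S)$. Their coefficients are smooth functions of $(a,\ e^{i\psi},\ \psi_x,\ \varepsilon r,\ \varepsilon\beta S,\ \varepsilon s,\ \alpha,\ \gamma,\ \varepsilon)$.

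If $R\psi=\psi+\pi$, $j$ is even and $r,\beta,s$ are odd, then $A$ and $\mathcal E_1$ are even, while $\mathcal E_2$ and $\mathcal E_3$ are odd. In this case $\xi'=\varepsilon s$ has a unique odd solution, so the core has no net drift.

### 3.2 Existence theorem

**Theorem 3.1 (One-dimensional spirals).** *Assume (E) and (H), and let $\psi_0$ be a singular spiral with period $P$ and wave speed $c$. For all sufficiently small $\varepsilon>0$, system (1.1) has a bounded smooth solution $A_\varepsilon$ with the following properties.*

*(i) $A_\varepsilon(-x,t+P_\varepsilon/2)=A_\varepsilon(x,t)$, where $P_\varepsilon=P+\mathcal O(\sqrt\varepsilon)$.*

*(ii) There is a $P_\varepsilon$-periodic travelling wave $A_\infty(t-x/c_\varepsilon)$ of (1.1), with $c_\varepsilon=c+\mathcal O(\sqrt\varepsilon)$, such that*
$$|A_\varepsilon(x,t)-A_\infty(t-x/c_\varepsilon)|\le Ce^{-\eta x/2}\qquad\text{for }x\ge0 .$$
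*This wave winds once around the origin per period and has positive group velocity.*

*(iii) For suitable $\alpha,\gamma=1+\mathcal O(\sqrt\varepsilon)$ and $\xi=\mathcal O(\sqrt\varepsilon)$,*
$$\sup_{x,t}\Big|A_\varepsilon\big(\sqrt\gamma\,(x+\xi(t)),\gamma t/\alpha\big)-\tanh(x/\varepsilon)\,e^{i\psi_0(x,t)}\Big|\le C\sqrt\varepsilon .$$

*Proof. Step 1: the unknowns.* Write $U^\xi(x,t)=U(t-(x+\xi(t))/c)$, and use $U^\xi$ in definition (2.9). Note that $\mathcal HU^\xi=(\alpha U'-c^{-2}U'')^\xi$. We seek
$$\psi=\psi_0+(1+R)\big(\chi\,(\Theta^\xi-\Theta_0(t-x/c))\big)+w,\qquad j=[J]_++\tilde j,\qquad r=[\rho]_-+\tilde r .$$
The unknown is $Z=(\Theta,J,\rho,w,\tilde j,\beta,\tilde r,s,\alpha,\gamma)$, with the parities stated above. We take $w\in\mathcal X$, and we measure $(\tilde j,\beta)$ and $(\tilde r,s)$ by (2.2), based on $\mathcal Y$. The functions $\Theta-\Theta_0$, $J$ and $\rho$ are $P$-periodic, and the first has mean zero. Their norm is
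$$\|\Theta-\Theta_0\|_{H^7}+\|J\|_{H^5}+\varepsilon\|J\|_{H^6}+\|\rho\|_{H^5}+\varepsilon^2\|\rho\|_{H^7}.$$

Let $\mathcal E_i^\infty\in H^5(\mathbb T)$ be the residuals obtained by inserting $(\Theta,J,\rho)(t-x/c)$ into (3.4), with $a=1$ and $S=s=0$. Define
$$\Phi(Z)=\big(\mathcal E_i^\infty,\ \mathcal E_i-[\mathcal E_i^\infty]_\pm\big)_{i=1,2,3}\in\big(H^5(\mathbb T)\times\mathcal Y\big)^3,$$
where each sign is the parity of $\mathcal E_i$. A zero of $\Phi$ gives both a travelling wave and a solution of (3.4) that converges to it.

*Step 2: estimates.* The space $\mathcal B=H^1(\mathbb T;L^\infty(\mathbb R))$ is an algebra, is stable under composition with smooth functions, and acts on $\mathcal Y$ by multiplication. The map $(U,\xi)\mapsto U^\xi$ is $C^2$ from $H^5\times H^2$ to $\mathcal B$. We also have
$$\|y\|_{\mathcal B}\le C\varepsilon^{-1/2}\big(\|y\|_{\mathcal Y}+\|\varepsilon y_x\|_{\mathcal Y}\big),\qquad\|S\|_{\mathcal Y}\le C\sqrt\varepsilon .$$
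On bounded sets of $Z$, it follows that:

- $e^{i\psi}$ and $\psi_x$ are bounded in $\mathcal B$;
- $\varepsilon r$, $\varepsilon\beta S$ and $\varepsilon s$ are $\mathcal O(\sqrt\varepsilon)$ in $\mathcal B$, and $\xi$ is $\mathcal O(\sqrt\varepsilon)$ in $H^2(\mathbb T)$;
- each variable listed in (Q) differs from its far-field value by a bounded element of $\mathcal Y$.

By (Q), no term of $Q_2$ or $Q_3$ contains more than one factor that is not bounded in $\mathcal B$. The remaining terms of (3.4) are controlled directly by the norms. Hence $\Phi$ is bounded in $C^2$ on bounded sets, uniformly in $\varepsilon$.

The same bounds show that the following contributions are $\mathcal O(\sqrt\varepsilon)$ in $C^1$:

- the terms $\varepsilon Q_i$ and $S^2\Gamma$, and the difference (3.3);
- the advection term in $\mathcal H$, and the dependence on $\xi$;
- the terms of $\mathcal E_2$ and $\mathcal E_3$ in which $J$, $\rho$ or $\rho'$ multiplies $(a-1)\chi$, $S^2\chi$ or a derivative of $\chi$.

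Let $\Phi^0$ be the map obtained by deleting these contributions.

*Step 3: solution.* Define $Z_0$ by taking $\psi=\psi_0$, $\alpha=\gamma=1$ and $j=\beta=0$, and by solving the third component of $\Phi^0=0$ for $(\rho,\tilde r,s)$. This equation is linear, with operator
$$(\rho,\tilde r,s)\mapsto\big(\varepsilon^2\rho'-\varepsilon^2c^{-2}\rho''+4\rho,\ \mathcal K_0(\tilde r,s)\big).\tag{3.5}$$
It is uniformly invertible, by Fourier series and Lemma 2.1. Thus $Z_0$ is bounded and $\Phi^0(Z_0)=0$.

The derivative of $\Phi^0$ at $Z_0$ is block triangular. Its second component is $(J+\varepsilon J'/c,\ \mathcal J_0(\tilde j,\beta))$, which determines $(J,\tilde j,\beta)$ by Lemma 2.1. The first component then determines $(\Theta,w,\alpha,\gamma)$ by Lemma 2.6(b). The third determines $(\rho,\tilde r,s)$ through (3.5). All bounds are uniform in $\varepsilon$.

By Step 2 and the contraction principle, $\Phi$ has a zero $Z=Z_0+\mathcal O(\sqrt\varepsilon)$, unique in a ball of fixed radius. For $\varepsilon>0$, both $\Phi$ and the constraint (2.3) depend continuously on $\varepsilon$, and hence so does this zero. Therefore $\hat\varepsilon=\varepsilon\sqrt\gamma$ takes all sufficiently small positive values.

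Formula (3.2) now gives a bounded solution of (1.1), which is smooth by parabolic regularity. Properties (i) and (iii), and the convergence in (ii), follow from the ansatz. In the scaled variables, the profile of the travelling wave is $e^{i\Theta}(1+\varepsilon^2\rho+i\varepsilon\Theta'/c)$, which has winding number one.

*Step 4: group velocity.* Fix $\hat\varepsilon$, put $\varepsilon=\hat\varepsilon/\sqrt\gamma$, and regard $\gamma$ as a parameter near $1$. Using (2.11), the argument of Step 3 solves $\mathcal E_i^\infty=0$ for $(\Theta,J,\rho,\alpha)$ as $C^1$ functions of $\gamma$. The second equation shows that $J$ and $\partial_\gamma J$ are $\mathcal O(\varepsilon)$. The first then gives $d\alpha/d\gamma=\alpha^*+\mathcal O(\sqrt\varepsilon)$ at our solution. In the original variables, these waves have frequency $\alpha\omega/\gamma$ and wavenumber $k/\sqrt\gamma$. By (2.12), their group velocity is
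$$2c(1-\alpha^*)+\mathcal O(\sqrt\varepsilon)=c_g+\mathcal O(\sqrt\varepsilon)>0.\qquad∎$$

### 3.3 Floquet spectrum

We stay in the variables of (3.1) and denote its right-hand side by $\mathcal N(A)$. At the spiral, define
$$\mathcal T=\alpha^{-1}\big(\mathcal H-\mathcal N'(A)\big):\mathcal X_-\to\mathcal Y_- ,$$
acting on the complexification of $\mathbb R^2$-valued functions. The *Floquet spectrum* is the set of $\lambda$ for which $\mathcal T+\lambda$ is not invertible. It is invariant under $\lambda\mapsto\lambda+i\omega$. The weight is the usual one for sources [3, 17]. It admits slowly growing functions, so every bounded eigenfunction is counted.

**Theorem 3.2 (Instability index).** *For small $\varepsilon$, the Floquet spectrum in $\operatorname{Re}\lambda\ge-\delta$ consists, modulo $i\omega\mathbb Z$, of exactly two points:*

*(i) an algebraically simple real eigenvalue $\lambda_u=\varepsilon^{-2}(1+o(1))$;*

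*(ii) the eigenvalue $0$, of geometric and algebraic multiplicity two, generated by translations in space and time.*

*Proof.* We may assume $|\operatorname{Im}\lambda|\le\omega/2$.

*Step 1: large exponents.* By construction, $A=e^{i\psi}(a+\mathcal O(\varepsilon))$, and $\psi_x$, $h$ and $\varepsilon s$ are uniformly bounded. Write a perturbation as $\cosh(\eta x)e^{i\psi}W$. In the variables $\zeta=x/\varepsilon$ and $\tau=t/(\alpha\varepsilon^2)$, it satisfies
$$W_\tau=\mathbb LW+\varepsilon(B_1W_\zeta+B_0W)\qquad\text{in }L^2(\mathbb R).$$
The coefficients $B_0$ and $B_1$ are uniformly bounded and Hölder continuous in time.

Exponential dichotomies of sectorial equations persist under such small lower-order perturbations, with uniformly close projections [12, Section 7.6]. By (2.1), $\mathbb L-b$ has a dichotomy with one unstable direction for $0<b<1$, and with none for $b>1$.

Taking $b=\frac12$, we see that the period map has exactly one spectral point of modulus at least $\exp(P/(2\alpha\varepsilon^2))$. It is a simple real eigenvalue. It is positive, because the unstable line stays close to the span of $(0,S)$ throughout the period. Taking $b$ close to $1$ on either side gives $\varepsilon^2\lambda_u\to1$. This accounts for all of $\operatorname{Re}\lambda\ge\frac34\varepsilon^{-2}$.

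*Step 2: coordinates for perturbations.* Write $A=e^{i\psi}(u+iv)$. We claim that each $V\in\mathcal X_-$ has a unique representation
$$V=e^{i\psi}\big[i\phi(u+iv)+\varepsilon^2r_1+i(-\varepsilon\phi_x+\varepsilon^2\beta_1S)\big]-\xi_1A_x,\tag{3.6}$$
where $\beta_1$ and $\xi_1$ depend only on $t$, and $r_1$ satisfies (2.3).

The imaginary part prescribes $(u-\varepsilon\partial_x)\phi+\varepsilon^2\beta_1S$. Since $\|u-a\|_\infty\to0$, the proof of Lemma 2.1 determines $(\phi,\beta_1)$ as affine functions of $\xi_1$. The coefficient of $\xi_1$ in $\phi$ is bounded in $L^2_{-\eta}$, because $\operatorname{Im}(e^{-i\psi}A_x)=v_x+u\psi_x$ is. The real part then determines $r_1$. In the constraint (2.3) for $\varepsilon^2r_1$, the coefficient of $\xi_1$ is
$$\int_{-1}^1u_xS^2\,dx+o(1)=\tfrac43+o(1),$$
so $\xi_1$ is determined as well. The construction gives $\phi,\phi_x,r_1\in\mathcal X_-$ and $\beta_1,\xi_1\in H^1(\mathbb T)$.

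Let $\mathcal M(\lambda)$ be the linearisation of (3.4), acting on $Y=(\phi,j_1,\beta_1,r_1,s_1)$, with $\partial_t$ replaced by $\partial_t+\lambda$. Then
$$\mathcal M(\lambda)=\mathcal M(0)+\lambda\mathcal I,\qquad\mathcal IY=\alpha\,(\phi,\ \varepsilon^2\beta_1S,\ \varepsilon^2r_1).$$
Formula (3.6) is the linearisation of (3.2), including the change of frame. Hence the equation $\alpha(\mathcal T+\lambda)V=e^{i\psi}(y_3+iy_2)$ is equivalent to
$$\mathcal M(\lambda)Y=(0,y_2,y_3),\qquad\xi_1'+\lambda\xi_1=\varepsilon s_1.\tag{3.7}$$
Given $V$, the last equation defines $s_1$ and the first component defines $j_1$. Conversely, a solution of (3.7) gives a distributional solution $V$, which lies in $\mathcal X_-$ by parabolic regularity.

*Step 3: the remaining exponents.* Let $-\delta\le\operatorname{Re}\lambda\le\frac34\varepsilon^{-2}$. Measure $\phi$ by $\|\phi\|_{\mathcal X_-}+|\lambda|\,\|\phi\|_{\mathcal Y_-}$, and the other variables by (2.2), based on $\mathcal Y_-$. By the estimates in Step 2 of the previous proof, $\mathcal M(\lambda)$ differs by $\mathcal O(\sqrt\varepsilon)$, uniformly in $\lambda$, from the triangular operator
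$$Y\mapsto\big((\mathcal L+\lambda)\phi-j_1,\ \ \mathcal J_\lambda(j_1,\beta_1),\ \ \mathcal K_\lambda(r_1,s_1)-\partial_\psi g_R\,\phi+6a\psi_x\phi_x\big).$$
For any fixed $\lambda_0>0$, the inverse of $\mathcal L+\lambda$ is uniformly bounded on $|\lambda|\ge\lambda_0$. This follows from Lemma 2.6(a) on compact sets, and from the constant-coefficient estimate for large $\operatorname{Re}\lambda$. With Lemma 2.1, $\mathcal M(\lambda)$ is invertible there.

Near $\lambda=0$, let $Y_t$ be the time derivative of $(\psi,j,\beta,r,s)$. Then $\mathcal M(0)Y_t=0$, and $\mathcal IY_t=(\partial_t\psi_0,0,y)+\mathcal O(\sqrt\varepsilon)$ with $y$ bounded. By Lemma 2.6(a), we can choose $\lambda_0$ independently of $\varepsilon$ such that
$$(Y,m)\mapsto\mathcal M(\lambda)Y+m\,\mathcal IY_t,\qquad\int_{\mathbb T}\phi(0,t)\,dt=0,\tag{3.8}$$
is invertible for $|\lambda|\le\lambda_0$. The vector $Y_t$ complements this hyperplane, since $\int_{\mathbb T}\psi_t(0,t)\,dt=2\pi$. For $\lambda\ne0$, the map (3.8) equals $\mathcal M(\lambda)(Y+mY_t/\lambda)$. So $\mathcal M(\lambda)$ is invertible, and by (3.7) so is $\mathcal T+\lambda$.

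At $\lambda=0$, invertibility of (3.8) shows that $Y_t$ spans the kernel of $\mathcal M(0)$, and that $\mathcal IY_t$ is not in its range. The kernel of (3.7) thus consists of
$$Y=c_1Y_t,\qquad\xi_1=c_1\xi'+c_2,$$
which are the two translation modes. A generalised eigenvector above such a mode would satisfy $\mathcal M(0)Y=-c_1\mathcal IY_t$. This forces $c_1=0$ and $Y=c_3Y_t$. The remaining equation reads $\xi_1'+c_2=\varepsilon c_3s'$, and integration over a period gives $c_2=0$. Hence there are no Jordan chains. ∎

## 4 The forced Ginzburg–Landau equation

For $g(A)=i\nu A+1$ we have $F(\theta)=\nu-\sin\theta$. The medium is excitable for $0<\nu<1$, and the least integral of $F$ over a half circle is $\pi\nu-2$.

**Corollary 4.1.** *Let $2/\pi<\nu<1$. For all sufficiently small $\varepsilon$, the equation*
$$A_t=A_{xx}+2\varepsilon^{-2}(1-|A|^2)A+i\nu A+1$$
*has a one-dimensional spiral with exactly one unstable Floquet exponent. The period of every singular spiral satisfies*
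$$P\ge\tfrac12\log\Big(1+\frac{\pi}{\nu-2/\pi}\Big).$$
*For $0<\nu\le2/\pi$ there is no singular spiral.*

*Proof.* Only the bound on $P$ remains to be shown. Let $\bar\psi$ be the supersolution of Lemma 2.2(b) for $\nu=2/\pi$, and put $b=\nu-2/\pi$. Since $|F'|\le1$, the function $\bar\psi+2\pi n+b(e^t-1)$ is a supersolution for the given $\nu$ and $t\ge0$. Let $M=\sup\psi_0(\cdot,0)$, and choose $n$ with $M\le\inf\bar\psi+2\pi n<M+2\pi$. Comparison at $t=2P$ gives
$$M+4\pi\le M+3\pi+b(e^{2P}-1).\qquad∎$$

*Remark 4.2.* By (2.5), $\int_0^P\Theta_0'^2\,dt=2\pi\bar F$, whatever the period. As $\nu\downarrow2/\pi$, the phase therefore moves at appreciable speed only for a bounded time in each increasingly long period. The emitted waves are pulses separated by quiescent intervals, far from the uniformly rotating waves of [4, 14].

*Remark 4.3.* For this $F$, equation (2.4) is the overdamped limit of the model for a long $0$–$\pi$ Josephson junction. In that setting, the value $2/\pi$ is known as the critical current of the static semifluxon [13, 18]. Periodic emission of fluxons above this current has been seen in simulations [10]. Proposition 2.5 proves the existence of the emitting state in the overdamped case.

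## 5 Discussion

We have shown that a homogeneous excitable medium can support a one-dimensional spiral, and that this solution has the single real unstable exponent found numerically in [7]. This index is what the reflection mechanism of [9] calls for: a one-parameter family of initial states can cross a stable set of codimension one robustly. Condition (H) holds whenever the negative part of $F$ is small enough, in particular close to a saddle-node bifurcation on the invariant circle. This agrees with the role assigned to type I excitability in [9]. The divergence of the period in Corollary 4.1 parallels the observations in [6].

Our proofs rely on equal diffusion coefficients and strong attraction to the circle. They do not cover the Morris–Lecar cable, in which only the voltage diffuses. The necessity of (H) and the divergence of the period are proved for the singular limit, and we have not identified the global bifurcation at which the branch ends for fixed $\varepsilon>0$. Finally, we have constructed the periodic solution itself, but not the orbits that lead an incoming pulse close to it. Such a connection, together with Theorem 3.2, would be the natural route to a proof of arbitrarily long sequences of reflections.
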